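\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{note}[thm]{Note}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\mP}{\mathbb P}
\newcommand{\mQ}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\sA}{\mathsf A}
\newcommand{\sC}{\mathsf C}
\newcommand{\sD}{\mathsf D}
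\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\1}{\mathbf 1}
\newcommand{\HS}{\mathrm{HS}}

\begin{document}

\title[Rare events of particle systems via a non-linear SPDE]{Large deviations of interacting particle systems to all orders via a non-linear SPDE: the Dean--Kawasaki equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Dean--Kawasaki equation is the non-linear Stochastic Partial Differential Equation (SPDE) that is used in place of a system of $N$ interacting diffusions in order to predict its rare events, such as transitions between steady states. Existing justifications of this practice either bound absolute errors, which are too large to detect events of probability $e^{-cN}$, or match large deviation rate functions, which leaves a factor $e^{o(N)}$ undetermined. We prove that the equation, with a spectral cutoff, predicts the probabilities themselves. For every smooth McKean--Vlasov interaction on the torus, in every dimension, exponential functionals of the path at speed $N$ have the same expectation for the particles and for the SPDE, up to a \emph{relative} error smaller than any power of $1/N$. The same holds for the probability that an observable of the path exceeds a threshold, for all thresholds outside a set of small measure, and the laws conditioned on such an event agree to the same order. The drift need not be a gradient, nothing is assumed about stability or about the optimal paths, and the time horizon may grow as a small power of $N$.

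\smallskip
{\bf Keywords.} Interacting Particle Systems, Dean--Kawasaki Equation, McKean--Vlasov Equation, Sharp Large Deviations, Fluctuating Hydrodynamics.

\smallskip
{\bf AMS Subject Classification.} 60H15, 60F10, 60K35, 82C31, 35Q84.
\end{abstract}

\maketitle

\section{Introduction}

We ask how faithfully a non-linear SPDE can describe a finite system of interacting particles when the events of interest are exponentially unlikely. On the torus $\T^d=(\R/2\pi\Z)^d$, consider
\begin{equation}\label{IPS}
dX^i_t=b(\mu_t)(X^i_t)\,dt+\sqrt2\,d\beta^i_t,\qquad \mu_t:=\frac1N\sum_{i=1}^N\delta_{X^i_t},
\end{equation}
where the $\beta^i$ are independent Brownian motions. The main example is $b(m)=-\nabla V-\nabla U*m$, with smooth environmental and inter-particle potentials $V$ and $U$. As $N\to\infty$ the empirical measure converges to the solution of the McKean--Vlasov equation
\begin{equation}\label{MKV}
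\pa_t m=\Delta m-\nabla\cdot(m\,b(m)).
\end{equation}
This equation can have several stable steady states \cite{CGPS}. The particles can pass from one to another, with a probability that is exponentially small in $N$ \cite{DG}. The solution of \eqref{MKV} cannot, and this is one of the main reasons for adding noise to it.

Angeli, Crisan, Kolodziejczyk and Ottobre \cite{ACKO} showed that \eqref{MKV} with additive noise is a limit of weighted particle systems. In their construction the noise is an external input, which acts on the weights of all the particles. They single out equations of Dean--Kawasaki type as the next class to be connected with particle systems. The Dean--Kawasaki equation \cite{Dean,Kawasaki} is
\begin{equation}\label{DKformal}
\pa_t\rho=\Delta\rho-\nabla\cdot(\rho\,b(\rho))+\sqrt{2/N}\;\nabla\cdot(\sqrt\rho\,\xi),
\end{equation}
with $\xi$ a vector of space-time white noises. Its noise is meant to be the intrinsic noise of \eqref{IPS}, so no weights and no common noise should be needed. Taken literally, \eqref{DKformal} has only atomic solutions \cite{KLvR}, and it has to be regularised. We filter the flux, and study
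\begin{equation}\label{DK}
d\rho_t=\Delta\rho_t\,dt-\nabla\cdot S\big(\rho_t\,b(\rho_t)\big)dt+\sqrt{2/N}\;\nabla\cdot S\big(\sqrt{\rho_t}\,dW_t\big),\qquad \rho_0=S\mu_0 .
\end{equation}
Here $W$ is a cylindrical Wiener process, and $S$ is a smooth Fourier cutoff at a frequency $K$, which may be an arbitrarily small power of $N$. The equation has $O(K^d)$ unknowns. It is defined up to the first time $\tau$ at which $\rho$ vanishes somewhere.

Two kinds of justification are available for regularisations of \eqref{DKformal}. The first consists of weak error estimates. Cornalba and Fischer \cite{CF} obtained estimates of arbitrarily high order for independent particles. Cornalba, Fischer, Ingmanns and Raithel \cite{CFIR} extended them to interacting particles, for smooth functions of the fluctuations at finitely many times. Positivity preserving equations, with errors of a fixed order, are treated in \cite{DKP,DJP}, and the role of positivity for independent particles is studied in \cite{DDP}. These are bounds on absolute errors, and the errors are much larger than $e^{-cN}$.

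The second kind consists of large deviation principles. Fehrman and Gess \cite{FG} showed that conservative SPDEs have the same rate functions as the corresponding particle systems; see also \cite{DFG}, and \cite{JSW,Ji} for singular interactions. This supports the starting point of macroscopic fluctuation theory \cite{MFT}. It compares logarithms of probabilities, however, so the probabilities themselves could still differ by a factor $e^{o(N)}$.

That factor matters in applications. Nucleation rates and Eyring--Kramers prefactors are computed from the SPDE and then attributed to the particles \cite{Lutsko,LSG}. We are not aware of an earlier result that justifies such a step for \eqref{IPS}, even up to a multiplicative constant. There is also a reason for doubt. The regularised equation resolves cells which contain about $N/K^d$ particles, and one expects it to empty a cell, and so break down, with probability of order $\exp(-cN/K^d)$. Breakdown is then far more likely than the events that the equation is asked to predict. We show that the predictions are nevertheless correct to all orders.

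\subsection{Informal statement of main result}

\begin{thm}[Informal statement]\label{informal}
Let $\Phi$ be a functional of the path on $[0,T]$ which is Lipschitz with respect to every negative Sobolev norm. Then, for every $p$,
\[
\E\big[e^{N\Phi(\rho)};\,\tau>T\big]=\big(1+O(N^{-p})\big)\,\E\, e^{N\Phi(\mu)} .
\]
If $H$ is another such functional then, for all thresholds $a$ outside a set of arbitrarily small measure,
\[
\mP\big(H(\rho)\ge a,\ \tau>T\big)=\big(1+O(N^{-p})\big)\,\mP\big(H(\mu)\ge a\big),
\]
provided the probability on the right is at least $e^{-I_0N}$. The constant $I_0$ is arbitrary.
\end{thm}

Thus the SPDE reproduces the exponential rate, the prefactor and every correction to the prefactor in powers of $1/N$. It also reproduces the way in which the rare event happens. Precise statements are in Section \ref{sec:main}.

\subsection{Heuristics}
This subsection is motivation only. If $\varphi$ has frequencies at most $K$, then $\la\mu_t,\varphi\ra$ and $\la\rho_t,\varphi\ra$ have drift and quadratic variation given by the same formulas. The two models therefore have the same exponential martingales. If we add a gradient $2\nabla\psi$ to the drift, the likelihood ratio is the same function of the path in both.

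It is enough, then, to compare the models after a change of drift which makes the rare event typical. Under a bounded drift, breakdown is again unlikely. The difficulty is that there may be many optimal changes of drift, and they may be degenerate, so Laplace's method is not available. We use a whole family of drifts instead. Its size and its inefficiency together cost a factor of about $\exp(N^{3/4})$, far below $e^{N}$. We can afford this if, for each drift, the two models agree up to a factor close to one, outside an event of probability $\exp(-cN/K^d)$.

\begin{note}\label{credit}
We record where the ingredients come from.

\noindent$\bullet$ The importance of a regularisation whose quadratic variation is linear in the density was recognised in \cite{CF,CFIR}. The exponential martingales are those of \cite{DG,KOV}.

\noindent$\bullet$ Mixtures of exponential tilts are classical in importance sampling \cite{SB}. The approximation of mean field measures by such mixtures is the theme of \cite{CD,Eldan,Austin}. Proposition \ref{prop:dom} is a pointwise bound in this spirit, for paths.

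\noindent$\bullet$ Forcing low modes to synchronise, and paying for the force through Girsanov's theorem, is the method of asymptotic coupling \cite{HMS}. Lemma \ref{lem:sqrt} bounds a Bures--Wasserstein distance \cite{BJL} by an interpolation argument similar to that of \cite{Peyre}.

\noindent$\bullet$ Sharp Laplace asymptotics for empirical means and mean field diffusions are obtained in \cite{Bolthausen,BB} by expanding around the optimisers. We do not compute any asymptotics. We show that they are the same for the two models, whatever they are.
\end{note}

\section{Main results and strategy of proof}\label{sec:main}

We give $\T^d$ its normalised Lebesgue measure and identify densities with measures. We write $\cP$ for the set of probability measures on $\T^d$, and $\la m,\varphi\ra=\int\varphi\,dm$. The Sobolev norms are
\[
\|f\|_s^2=\sum_{k\in\Z^d}(1+|k|^2)^s|\hat f(k)|^2,\qquad s\in\R .
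\]
Fix an even function $\chi\in C_c^\infty(\R^d;[0,1])$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Let $S$ be the Fourier multiplier $\chi(k/K)$.

\begin{assumption}[Standing assumption]\label{ass}
Fix $\alpha\in(0,\frac1{5d})$ and $\lambda\in(0,1)$.
\begin{enumerate}
\item[(a)] The map $b:\cP\to C^\infty(\T^d;\R^d)$ does not depend on $N$. For every integer $s>d/2+1$ there is $C_s$ such that
\[
\|b(m)\|_{C^s}\le C_s,\qquad \|b(m)-b(m')\|_\infty\le C_s\|m-m'\|_{-s},\qquad m,m'\in\cP .
\]
\item[(b)] The cutoff $K$ is an integer with $N^\alpha\le K\le N^{1/(5d)}$, and $1\le T\le N^{1/40}$.
\item[(c)] The initial positions are deterministic, and $\lambda\le S\mu_0\le1/\lambda$.
\end{enumerate}
\end{assumption}

Condition (a) holds for $b(m)=v+v'*m$, with any smooth vector fields $v,v'$. If the initial positions are sampled independently from a continuous positive density then, by Bernstein's inequality, (c) holds for a suitable $\lambda$ with probability tending to one. Our results then apply conditionally on the sample.

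Under (a), system \eqref{IPS} has Lipschitz coefficients. To interpret \eqref{DK}, let $E$ be the space of real trigonometric polynomials with frequencies in $\{k\ne0:\chi(k/K)>0\}$. Let $\cO$ be the bounded open set of strictly positive elements of $1+E$. Then \eqref{DK} is the stochastic differential equation on $\cO$ for which $\la\rho_t,\varphi\ra$, $\varphi\in E$, has drift $\la\rho_t,\Delta\varphi+b(\rho_t)\cdot\nabla S\varphi\ra$ and quadratic variation with rate
\begin{equation}\label{bracket}
\la\sA(\rho_t)\varphi,\varphi\ra:=\frac2N\la\rho_t,|\nabla S\varphi|^2\ra .
\end{equation}
The drift is bounded and locally Lipschitz, and $\sA$ is affine and positive definite on $\cO$. So there is a solution, unique in law, up to the exit time $\tau$ from $\cO$. We keep it constant after $\tau$. Paths with $\tau\le T$ are discarded in all our statements.

Let $\cC=C([0,T];\cP)$ and, for $r>d/2$,
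\[
d_r(m,m')=\sup_{t\le T}\|m_t-m'_t\|_{-r},\qquad F^\delta(m)=\sup\{F(m'):d_r(m,m')<\delta\}.
\]
Here $F$ is any non-negative function on $\cC$; the function $F^\delta$ is lower semicontinuous. The core of the paper is the following two-sided comparison.

\begin{thm}\label{thm:main}
Let $p,M\ge1$ and let $r\ge(p+4)/\alpha+d+2$ be an integer. There is $N_0$, depending only on $d,b,\chi,\alpha,\lambda,p,r,M$, such that the following holds for $N\ge N_0$. Let $\Phi:(\cC,d_r)\to\R$ be $M$-Lipschitz, and set $Z=\E\,e^{N\Phi(\mu)}$ and $\delta=N^{-p}$. Then, for every Borel function $F$ with $0\le F\le e^{N\Phi}$,
\begin{align}
\E\,F(\mu)&\le(1+\delta)\,\E\big[F^\delta(\rho);\tau>T\big]+e^{-N^{3/4}}Z,\label{main1}\\
\E\big[F(\rho);\tau>T\big]&\le(1+\delta)\,\E\,F^\delta(\mu)+e^{-N^{3/4}}Z.\label{main2}
\end{align}
\end{thm}

The last term in these inequalities is small \emph{relative to} $Z$, which may be exponentially small or large in $N$. The next two theorems follow from this, and are proved in Section \ref{sec:cor}. The distance between two laws on $\cC$ is the L\'evy--Prokhorov distance for $d_r$. It is at most $\delta$ if the first law of every Borel set $A$ is at most $\delta$ plus the second law of the $\delta$-neighbourhood $A^\delta$.

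\begin{thm}[Exponential functionals]\label{thm:laplace}
Let $p,M\ge1$ and let $r\ge(p+6)/\alpha+d+2$ be an integer. For $N$ large enough, and every $M$-Lipschitz $\Phi:(\cC,d_r)\to\R$,
\[
\left|\frac{\E[e^{N\Phi(\rho)};\tau>T]}{\E\,e^{N\Phi(\mu)}}-1\right|\le N^{-p}.
\]
Moreover, the law of $\mu$ reweighted by $e^{N\Phi(\mu)}$ and the law of $\rho$ reweighted by $e^{N\Phi(\rho)}\1_{\{\tau>T\}}$ are, after normalisation, at distance at most $N^{-p}$.
\end{thm}

\begin{thm}[Rare events]\label{thm:events}
Let $p,r$ be as in Theorem \ref{thm:laplace}, and let $I_0,\varsigma>0$. For $N$ large enough, and every $1$-Lipschitz $H:(\cC,d_r)\to\R$, there is a set $\mathcal E\subset\R$ of Lebesgue measure at most $\varsigma$ with the following property. If $a\notin\mathcal E$ and $\mP(H(\mu)\ge a)\ge e^{-I_0N}$, then
\[
\left|\frac{\mP(H(\rho)\ge a,\ \tau>T)}{\mP(H(\mu)\ge a)}-1\right|\le N^{-p}.
\]
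Moreover, the law of $\mu$ given $\{H(\mu)\ge a\}$ and the law of $\rho$ given $\{H(\rho)\ge a,\ \tau>T\}$ are at distance at most $N^{-p}$.
\end{thm}

\begin{note}\label{scope}
We comment on the scope of these results.

\noindent$\bullet$ Suppose that $\mu_0$ is close to one steady state of \eqref{MKV} and that $\nu$ is another, and take $H(m)=-\min_{t\le T}\|m_t-\nu\|_{-r}$. Theorem \ref{thm:events} then compares the probabilities of a transition to a ball around $\nu$, and the two ensembles of transition paths. One can equally take the running maximum or the time average of a smooth order parameter. The time $T$ may be much longer than $\log N$, the expected duration of a transition through a non-degenerate saddle.

\noindent$\bullet$ The set $\mathcal E$ may depend on $N$. It consists of the thresholds at which $a\mapsto N^{-1}\log\mP(H(\mu)\ge a)$ varies too steeply. Such thresholds occur, for example, when $H$ is constant on an open set. Theorem \ref{thm:main} has no exceptions.

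\noindent$\bullet$ We have not optimised the exponents in Assumption \ref{ass}(b). We prove nothing about exponentially long times, singular interactions, or initial densities which vanish. The proof uses the exact form of \eqref{bracket}, so it does not cover regularisations which smooth $W$ before multiplying it by $\sqrt\rho$.
\end{note}

\subsection{Strategy of proof of Theorem \ref{thm:main}}
From now on $p,r,M,\Phi$ are as in Theorem \ref{thm:main}, and $N$ is large. Constants $C,c>0$ depend only on the parameters on which $N_0$ may depend, and on a bound $B$ where one appears. We set
\[
s=r-d-2,\qquad \eta=N^{-1/4},\qquad n=N/K^d\ge N^{4/5},\qquad \e=N^2K^{-s}\le N^{-p-2}.
\]
Note that $s\ge20d$. We use the time grid $t_j=jh$, $0\le j\le J$, where $J=\lceil T/(\kappa\eta^2)\rceil$ and $h=T/J$. The constant $\kappa\in(0,1)$ is chosen after Lemma \ref{lem:reg}. The proof has three steps.

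\smallskip\noindent
$\bullet$ {\bf A change of measure common to both models.}
A \emph{tilt} is a function $\psi_t(x)$ which is smooth in $x$ and $C^1$ in $t$ on each $[t_{j-1},t_j)$, up to the endpoints, with $\psi_T=0$. Its jumps are $\theta_j=\psi_{t_j-}-\psi_{t_j}$. We write $\psi\in\cT_B$ if
\[
\sup_t\|\nabla\psi_t\|_{r-1}\le B,\qquad \sup_t\|\pa_t\psi_t\|_{r-2}\le B,\qquad \sum_{j=1}^J\|\theta_j\|_r\le BT.
\]
A function \emph{has degree $K$} if it contains only frequencies $|k|\le K$. For $m\in\cC$, define
\begin{equation}\label{defJ}
\cJ(m,\psi)=\sum_{j=1}^J\la m_{t_j},\theta_j\ra-\la m_0,\psi_0\ra-\int_0^T\big\la m_t,\pa_t\psi_t+\Delta\psi_t+b(m_t)\cdot\nabla\psi_t+|\nabla\psi_t|^2\big\ra\,dt .
\end{equation}
We write $\E^\psi$ and $\mP^\psi$ when $b(m)$ is replaced by $b^\psi_t(m):=b(m)+2\nabla\psi_t$ in \eqref{IPS} or \eqref{DK}. The next lemma is proved in Section \ref{sec:prelim}.

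\begin{lemma}\label{lem:girsanov}
Let $\psi\in\cT_B$ have degree $K$. For every Borel $G\ge0$,
\[
\E^\psi G(\mu)=\E\big[G(\mu)e^{N\cJ(\mu,\psi)}\big],\qquad
\E^\psi[G(\rho);\tau>T]=\E\big[G(\rho)e^{N\cJ(\rho,\psi)};\tau>T\big].
\]
Moreover, $\cJ(\cdot,\psi)$ is $CT$-Lipschitz with respect to $d_s$.
\end{lemma}

\noindent
$\bullet$ {\bf Domination by a small family of tilts.}
Apart from a negligible set of paths, the weight $e^{N\Phi}/Z$ is bounded by a sum of likelihood ratios, with a loss of order $e^{o(n)}$. This is proved in Section \ref{sec:dom}.

\begin{prop}\label{prop:dom}
There are a constant $B$, a closed set $\cR\subset\cC$ and a finite family $\Psi\subset\cT_B$ of tilts of degree $K$ such that, with $\cL(m):=\sum_{\psi\in\Psi}e^{N\cJ(m,\psi)}$,
\begin{enumerate}
\item[(i)] $|\Psi|\le e^{CTN^{3/4}}$;
\item[(ii)] $e^{N\Phi(m)}\le e^{CTN^{3/4}}Z\,\cL(m)$ for every $m\in\cR$;
\item[(iii)] $\E[e^{N\Phi(\mu)};\mu\notin\cR]+\E[e^{N\Phi(\rho)};\rho\notin\cR,\tau>T]\le e^{-N}Z$.
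\end{enumerate}
\end{prop}

\noindent
$\bullet$ {\bf Comparison under one tilt.}
An additive error $N^{-p}$ would be useless after multiplication by $e^{CTN^{3/4}}$. We need the polynomial error to be multiplicative, and the additive error to be exponentially small in $n$. This is proved in Section \ref{sec:comp}. Write $G^{[\e]}(m)=\sup\{G(m'):d_s(m,m')<\e\}$.

\begin{prop}\label{prop:comp}
For every $\psi\in\cT_B$ and every Borel $G:\cC\to[0,1]$,
\begin{align*}
\E^\psi G(\mu)&\le e^\e\,\E^\psi\big[G^{[\e]}(\rho);\tau>T\big]+e^{-cn},\\
\E^\psi[G(\rho);\tau>T]&\le e^\e\,\E^\psi G^{[\e]}(\mu)+e^{-cn}.
\end{align*}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $Z_*=e^{CTN^{3/4}}Z$ be the factor in Proposition \ref{prop:dom}(ii). Then $G:=F\1_\cR/(Z_*\cL)$ takes values in $[0,1]$. By Lemma \ref{lem:girsanov} and Proposition \ref{prop:comp},
\begin{align*}
\E[F(\mu);\mu\in\cR]=Z_*\sum_{\psi\in\Psi}\E^\psi G(\mu)
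&\le Z_*e^\e\sum_{\psi\in\Psi}\E^\psi\big[G^{[\e]}(\rho);\tau>T\big]+Z_*|\Psi|e^{-cn}\\
&=e^\e\,\E\big[Z_*\cL(\rho)\,G^{[\e]}(\rho);\tau>T\big]+Z_*|\Psi|e^{-cn}.
\end{align*}
The function $\log\cL$ is $CNT$-Lipschitz for $d_s$. Since $d_r\le d_s$ and $\e\le\delta$, it follows that $Z_*\cL\,G^{[\e]}\le e^{CNT\e}F^\delta$. We have $e^{\e+CNT\e}\le1+\delta$, and
\[
Z_*|\Psi|e^{-cn}\le Z\exp\big(CN^{31/40}-cN^{4/5}\big)\le\tfrac12e^{-N^{3/4}}Z .
\]
Adding the contribution of $\{\mu\notin\cR\}$, which is bounded in (iii), gives \eqref{main1}. Exchanging the two models gives \eqref{main2}.
\end{proof}

\section{Notation and preliminaries}\label{sec:prelim}

Let $P$ be the projection onto frequencies $|k|\le K$, so that $PS=P$. For $m\in\cP$ we have $|\hat m(k)|\le1$. Hence $\cP$ has a finite diameter $D$ in $H^{-r}$, and
\begin{equation}\label{tails}
\|(1-P)m\|_{-s}\le CK^{d/2-s},\qquad \|fm\|_{-s+2}\le C\|f\|_\infty,\qquad \|(1-P)f\|_\infty\le CK^{d/2-l}\|f\|_l,
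\end{equation}
for $l>d/2$. Multiplication by a $C^s$ function is bounded on $H^{\pm s}$, and $H^{r-1}\subset C^s$. For $l>d/2$ the space $H^l$ is an algebra, and it is stable under composition with smooth functions.

We use two classical estimates. First, if $\mathcal M$ is a continuous martingale in a Hilbert space, with $\mathcal M_0=0$ and $\operatorname{tr}\la\mathcal M\ra_\infty\le v$, then
\begin{equation}\label{expineq}
\mP\big(\sup_t\|\mathcal M_t\|\ge x\big)\le2e^{-x^2/(2v)} .
\end{equation}
Indeed, $\cosh(a\|\mathcal M\|)\exp(-a^2\operatorname{tr}\la\mathcal M\ra/2)$ is a supermartingale for every $a$, by It\^o's formula; compare \cite{Pinelis}.

Second, let $q(t,x;t',y)$ be the transition density of $dX=g_t(X)dt+\sqrt2\,d\beta$, where $g$ is measurable and $|g|\le B_1$. Aronson's theorem \cite{Aronson} bounds $q$ above and below by Gaussian kernels for $t'-t\le1$, with constants depending only on $d$ and $B_1$. On the torus this gives $c_0=c_0(d,B_1)\in(0,1)$ such that
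\begin{equation}\label{aronson}
c_0\le q(t,x;t+1,y)\le\frac1{c_0},\qquad c_0\le\int q(t,x;t',y)\,dx\le\frac1{c_0}\quad(0<t'-t\le1).
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:girsanov}]
Apply It\^o's formula to $N\la\mu_t,\psi_t\ra$ on each interval of the grid and sum. This shows that $N\cJ(\mu,\psi)=\mathcal M_T-\frac12\la\mathcal M\ra_T$, where $\mathcal M=\sqrt2\sum_i\int\nabla\psi_t(X^i_t)\cdot d\beta^i_t$. The quadratic variation is bounded, and Girsanov's theorem gives the first identity.

For \eqref{DK} we have $S\psi=\psi$. The same computation, stopped at $\tau$, gives a martingale with bounded quadratic variation $2N\int\la\rho_t,|\nabla\psi_t|^2\ra dt$. By \eqref{bracket}, the associated change of measure adds $\la\rho_t,2\nabla\psi_t\cdot\nabla S\varphi\ra$ to the drift of $\la\rho_t,\varphi\ra$. This replaces $b$ by $b^\psi$ and gives the second identity.

The function paired with $m_t$ in \eqref{defJ} is bounded in $H^s$. So is $\psi_0$, up to an additive constant, which does not affect differences. Together with Assumption \ref{ass}(a) and the bound on the jumps, this gives the Lipschitz estimate.
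\end{proof}

\section{Domination by a family of tilts}\label{sec:dom}

In this section we prove Proposition \ref{prop:dom}. We state two lemmata, deduce the proposition, and then prove the lemmata. Let $\cR$ be the set of paths $m\in\cC$ such that
\[
\|m_0-\mu_0\|_{-s}\le\eta,\qquad \|m_t-m_{t_{j-1}}\|_{-s}\le\eta\quad\text{for all }j\text{ and }t\in[t_{j-1},t_j].
\]

\begin{lemma}\label{lem:reg}
There is $c_1=c_1(d,s)>0$ with the following property. Let $m$ be the solution of \eqref{DK}, or the empirical measure of the particles \eqref{IPS} with their drift replaced by any adapted drift bounded by a constant $B_1$. For $N$ large, depending on $B_1$, we have $\mP(m\notin\cR)\le2Je^{-c_1N/\kappa}$.
\end{lemma}

We now fix $\kappa\in(0,1)$ such that $c_1/\kappa\ge MD+2$.

\begin{lemma}\label{lem:var}
There is a constant $B$ such that for every $y\in\cR$ there is a tilt $\psi^y\in\cT_B$ of degree $K$ with
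\[
\Phi(y)-\cJ(y,\psi^y)\le N^{-1}\log Z+CT\eta .
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:dom}]
We have $\sup\Phi-\inf\Phi\le MD$ and $Z\ge e^{N\inf\Phi}$. By Lemma \ref{lem:reg}, the left side of (iii) is therefore at most $4Je^{-2N}Z\le e^{-N}Z$.

Next we partition $\cP$ into at most $e^{C/\eta}$ cells of diameter at most $\eta$ in $H^{-s}$. To do so, discard the frequencies above $\ell=C\eta^{-1/(s-d/2)}$ and round the remaining Fourier coefficients to multiples of $c\eta$. The logarithm of the number of cells is at most $C\ell^d\log(1/\eta)\le C/\eta$.

Classify the paths in $\cR$ by the cells that they occupy at times $t_0,\dots,t_J$. There are at most $e^{C(J+1)/\eta}\le e^{CT\eta^{-3}}=e^{CTN^{3/4}}$ classes. Choose a path $y$ in each class, and let $\Psi$ consist of the corresponding tilts $\psi^y$. This gives (i).

If $m\in\cR$ is in the class of $y$, then $d_r(m,y)\le d_s(m,y)\le3\eta$. By Lemmata \ref{lem:girsanov} and \ref{lem:var},
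\[
\Phi(m)-\cJ(m,\psi^y)\le N^{-1}\log Z+CT\eta .
\]
Since $N\eta=N^{3/4}$, this gives (ii).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:reg}]
The condition at time zero follows from \eqref{tails}. In $H^{-s}$, the process $m$ is the sum of a term with derivative bounded by $C(1+B_1)$ and a martingale. Over one time step the first term moves by at most $C(1+B_1)h\le\eta/2$. The trace of the quadratic variation of the martingale grows at a rate at most $\frac2N\sum_k(1+|k|^2)^{-s}|k|^2$. Apply \eqref{expineq} on each step, with $x=\eta/2$, and use $h\le\kappa\eta^2$.
\end{proof}

To prove Lemma \ref{lem:var} we freeze the drift along $y$, and set $g_t=b(y_t)$. This field is bounded, and continuous in time, in every $C^l$. Let $M'\ge1$ be a constant to be chosen. Let $\Theta$ be the set of vectors $\theta=\theta'+\theta''$, where $\theta'_j$ and $\theta''_j$, $1\le j\le J$, are real functions of degree $K$ with
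\begin{equation}\label{Theta}
\sum_j\|\theta'_j\|_r\le M',\qquad \sum_j\|\theta''_j\|_r^2\le (M')^2h .
\end{equation}
This is a compact convex set in a finite dimensional space. For $\theta\in\Theta$, solve backwards in time
\begin{equation}\label{backward}
\pa_tu+\Delta u+g_t\cdot\nabla u=0\ \text{ on }[t_{j-1},t_j),\qquad u_{t_j-}=e^{\theta_j}u_{t_j},\qquad u_T=1 .
\end{equation}
Then $\psi^\theta:=\log u$ is a tilt with jumps $\theta_j$, and between the jumps it satisfies
\begin{equation}\label{HJ}
\pa_t\psi^\theta+\Delta\psi^\theta+g_t\cdot\nabla\psi^\theta+|\nabla\psi^\theta|^2=0 .
\end{equation}
The following bound is proved at the end of the section.

\begin{lemma}\label{lem:HJ}
There is $B$, depending on $M'$ but not on $N$, $T$ or $y$, such that $\psi^\theta\in\cT_B$ for all $\theta\in\Theta$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:var}]
\emph{Step 1: choice of the tilt.} Let $\theta$ maximise over $\Theta$ the function
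\[
\cG(\theta)=\sum_j\la y_{t_j},\theta_j\ra-\la\mu_0,\psi^\theta_0\ra .
\]
Put $\psi=\psi^\theta$ and $\psi^y=P\psi$. Both belong to $\cT_B$. By \eqref{HJ}, the integral in \eqref{defJ} vanishes for the pair $(y,\psi)$, and so $|\cJ(y,\psi)-\cG(\theta)|\le C\eta$. By \eqref{tails}, $|\cJ(y,\psi^y)-\cJ(y,\psi)|\le CTK^{-s}\le CT\eta$. It is therefore enough to prove that
\begin{equation}\label{goal}
\Phi(y)-\cG(\theta)\le N^{-1}\log Z+CT\eta .
\end{equation}
If $\cG(\theta)\ge MD$, the left side is at most $\inf\Phi\le N^{-1}\log Z$. We may thus assume that $\cG(\theta)<MD$.

\smallskip
\emph{Step 2: the optimality condition.} Let $dX=g_t(X)dt+\sqrt2\,d\beta$. By the Feynman--Kac formula, $\psi_0(x)=\log\E_x\exp\sum_j\theta_j(X_{t_j})$. By It\^o's formula and \eqref{HJ},
\begin{equation}\label{onepart}
\sum_j\theta_j(X_{t_j})-\psi_0(X_0)=\sqrt2\int_0^T\nabla\psi_t(X_t)\cdot d\beta_t-\int_0^T|\nabla\psi_t(X_t)|^2dt .
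\end{equation}
Reweighting by the exponential of \eqref{onepart} changes the drift of $X$ to $a_t:=g_t+2\nabla\psi_t$. Let $z_t$ be the law at time $t$ of the diffusion with drift $a$ and initial law $\mu_0$. Differentiating the Feynman--Kac formula shows that the derivative of $\cG$ at $\theta$ in a direction $\vartheta$ is $\sum_j\la y_{t_j}-z_{t_j},\vartheta_j\ra$. Taking the expectation of \eqref{onepart} under the reweighted law gives
\[
\sum_j\la z_{t_j},\theta_j\ra-\la\mu_0,\psi_0\ra=\int_0^T\la z_t,|\nabla\psi_t|^2\ra\,dt=:I .
\]
Since $\Theta$ is convex, $\theta$ also maximises over $\Theta$ the linear form $\vartheta\mapsto\sum_j\la y_{t_j}-z_{t_j},\vartheta_j\ra$. Put
\[
x_j=\|P(y_{t_j}-z_{t_j})\|_{-r},\qquad \bar x=\max_jx_j,\qquad \tilde x=\Big(h\sum_jx_j^2\Big)^{1/2}.
\]
By \eqref{Theta}, the maximum of the linear form is $M'(\bar x+\tilde x)$. Hence
\begin{equation}\label{optimal}
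\cG(\theta)=I+M'(\bar x+\tilde x).
\end{equation}

\smallskip
\emph{Step 3: replacing $y$ by $z$.} Since $a$ is bounded, $z$ moves by at most $Ch\le\eta$ in $H^{-s}$ during one time step. Using $y\in\cR$ and \eqref{tails}, we get $\|y_t-z_t\|_{-r}\le x_j+4\eta$ for $t\in[t_{j-1},t_j]$. In particular,
\begin{equation}\label{Phiz}
\Phi(z)\ge\Phi(y)-M(\bar x+4\eta).
\end{equation}
For the interacting system, the cost of following $z$ with the drift $a$ is
\[
I_*:=\frac14\int_0^T\la z_t,|a_t-b(z_t)|^2\ra dt=\int_0^T\Big\la z_t,\Big|\nabla\psi_t+\frac{b(y_t)-b(z_t)}2\Big|^2\Big\ra dt .
\]
Let $C_r$ be the constant in Assumption \ref{ass}(a). By the triangle inequality in $L^2$,
\[
I_*\le\big(\sqrt I+C_r(\tilde x+4\eta\sqrt T)\big)^2 .
\]
By \eqref{optimal} and Step 1 we have $I\le MD$, and also $\tilde x\le1$ if $M'\ge MD$. Moreover $4\eta\sqrt T\le1$. Therefore
\[
I_*\le I+C_*(\tilde x+4\eta\sqrt T),\qquad C_*:=2C_r\sqrt{MD}+2C_r^2 .
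\]
The constant $C_*$ does not depend on $M'$, so we may choose $M'=\max\{M,MD,C_*\}$. Together with \eqref{optimal} and \eqref{Phiz}, this gives
\begin{equation}\label{ytoz}
\Phi(z)-I_*\ge\Phi(y)-\cG(\theta)-CT\eta .
\end{equation}

\smallskip
\emph{Step 4: a lower bound for $Z$.} Let $\mQ$ be the law of $N$ independent particles with drift $a$ and the given initial positions. By Girsanov's theorem and Jensen's inequality,
\[
\frac1N\log Z\ge\E_\mQ\Phi(\mu)-\frac14\E_\mQ\int_0^T\la\mu_t,|a_t-b(\mu_t)|^2\ra\,dt .
\]
We have $\E_\mQ\mu_t=z_t$ and, by independence, $\E_\mQ\|\mu_t-z_t\|_{-r}^2\le C/N$. Also
\[
|a_t-b(\mu_t)|^2\le|a_t-b(z_t)|^2+C\|\mu_t-z_t\|_{-r}.
\]
So the term that is subtracted is at most $I_*+CTN^{-1/2}$. By Lemma \ref{lem:reg},
\[
\E_\mQ\,d_r(\mu,z)\le\E_\mQ\max_j\|\mu_{t_j}-z_{t_j}\|_{-r}+3\eta+D\,\mQ(\mu\notin\cR)\le C\sqrt{J/N}+C\eta\le CT\eta .
\]
Thus $N^{-1}\log Z\ge\Phi(z)-I_*-CT\eta$. With \eqref{ytoz}, this proves \eqref{goal}.
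\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:HJ}]
Set $u_t=1$ and $g_t=0$ for $t>T$. By \eqref{Theta} and the Cauchy--Schwarz inequality,
\begin{equation}\label{window}
\sum_{t<t_j\le t+1}\|\theta_j\|_r\le3M'\qquad\text{for every }t .
\end{equation}
This gives the bound on the jumps. Let $v_t=\int u_t\,dx$. The Feynman--Kac formula on $[t,t+1]$, together with \eqref{aronson} and \eqref{window}, gives $C^{-1}v_{t+1}\le u_t\le Cv_{t+1}$ for every $t$. In particular $\max u_t\le C\min u_t$ for every $t$. By the maximum principle and \eqref{window}, all values of $u$ on $[t,t+1]\times\T^d$ are then comparable to $v_{t+1}$.

Between the jumps, for every $A>0$,
\[
-\frac d{dt}\|u\|_r^2\le-2\|\nabla u\|_r^2+C\|u\|_r\|\nabla u\|_r\le-A\|u\|_r^2+C_A\|u\|_0^2 .
\]
At a jump, $\|e^{\theta_j}u\|_r\le e^{C\|\theta_j\|_r}\|u\|_r$, because $H^r$ is an algebra. Integrating over $[t,t+1]$ and dividing by $v_t^2$, we find
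\[
\|u_t/v_t\|_r^2\le Ce^{-A}\|u_{t+1}/v_{t+1}\|_r^2+C'_A,
\]
with $C$ independent of $A$. Choose $A$ such that $Ce^{-A}\le\frac12$. Then $u_t/v_t$ is bounded in $H^r$, uniformly in $t$. It also lies between two positive constants, so $\log(u_t/v_t)$ is bounded in $H^r$. This bounds $\nabla\psi^\theta$ in $H^{r-1}$, and \eqref{HJ} then bounds $\pa_t\psi^\theta$ in $H^{r-2}$.
\end{proof}

\section{Comparison under a fixed tilt}\label{sec:comp}

In this section we prove Proposition \ref{prop:comp}. Fix $\psi\in\cT_B$. The drift $b^\psi_t(m)$ is then bounded in $C^s$, uniformly in $t$ and $m$. We need two lemmata. The first is proved in Appendix \ref{app}, and the second at the end of this section.

\begin{lemma}\label{lem:pos}
There is a constant $\lambda_1\in(0,\lambda)$ such that $\tau_1:=\inf\{t:\min\rho_t\le\lambda_1\}$ satisfies $\mP^\psi(\tau_1\le T)\le e^{-cn}$.
\end{lemma}

\begin{lemma}\label{lem:sqrt}
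Let $A_0,A_1$ be Hermitian matrices with $A_1\ge0$ and $A_0\ge\operatorname{diag}(a_k)$, where all $a_k>0$. Then
\[
\|A_1^{1/2}-A_0^{1/2}\|_\HS^2\le4\sum_{k,l}\frac{|(A_1-A_0)_{kl}|^2}{a_k+a_l}.
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:comp}]
\emph{Step 1: the noise coefficient is Lipschitz in $H^{-s}$.}
Write $E=E_1\oplus E_2$, where $E_1$ contains the frequencies $0<|k|\le K$. Let $\omega_k=(1+|k|^2)^{-s}$. Let $\Gamma$ be the Fourier multiplier equal to $\omega_k^{1/2}/|k|$ for $0<|k|\le K$, and to zero otherwise. For $m\in\cP$, define a non-negative operator $\sC(m)$ on $E_1$ by
\[
\la\sC(m)\varphi,\varphi\ra=\frac2N\la m,|\nabla\Gamma\varphi|^2\ra .
\]
The martingale parts of $\Gamma\mu$ and $\Gamma\rho$ have covariance rates $\sC(\mu_t)$ and $\sC(\rho_t)$. In the Fourier basis,
\[
\sC(m)_{kl}=\frac2N(\omega_k\omega_l)^{1/2}\,\frac{k\cdot l}{|k||l|}\,\hat m(k-l).
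\]
Let $m,m'\in\cP$ with $m'\ge\lambda_1$. Then $\sC(m')\ge\frac{2\lambda_1}N\operatorname{diag}(\omega_k)$. Since $\max\{|k|,|l|\}\ge|k-l|/2$, we have
\[
\frac{\omega_k\omega_l}{\omega_k+\omega_l}\le\min\{\omega_k,\omega_l\}\le4^s\omega_{k-l}.
\]
There are at most $(3K)^d$ values of $k$. Lemma \ref{lem:sqrt} therefore gives
\begin{equation}\label{noiselip}
\|\sC(m)^{1/2}-\sC(m')^{1/2}\|_\HS^2\le\frac{8\cdot4^s(3K)^d}{\lambda_1N}\|m-m'\|_{-s}^2=:\frac{C_1}n\|m-m'\|_{-s}^2 .
\end{equation}
For the drift, write $m\,b^\psi_t(m)-m'b^\psi_t(m')=(m-m')b^\psi_t(m)+m'(b(m)-b(m'))$. This gives, for some $C_2\ge1$,
\begin{equation}\label{driftlip}
\|m\,b^\psi_t(m)-m'b^\psi_t(m')\|_{-s}\le C_2\|m-m'\|_{-s}.
\end{equation}

\smallskip
\emph{Step 2: construction of the coupling.}
Start from the particle system with drift $b^\psi$, and write $\mP$ for its law in the rest of this proof. By the martingale representation theorem \cite[Section 4.5]{SV}, on an enlarged probability space there is a standard Brownian motion $w=(w^1,w^2)$ in $E_1\oplus E_2$ such that the martingale part of $\Gamma\mu$ is $\int\sC(\mu_t)^{1/2}dw^1_t$.

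On $E_1$ the multiplier $\Gamma$ is invertible, and the corresponding block of $\sA$ is $\Gamma^{-1}\sC\,\Gamma^{-1}$. We can therefore factor $\sA=\Sigma\Sigma^*$ on $\cO$, with
\[
\Sigma=\begin{pmatrix}\Sigma_{11}&0\\ \Sigma_{21}&\Sigma_{22}\end{pmatrix},\qquad
\begin{aligned}
\Sigma_{11}&=\Gamma^{-1}\sC^{1/2},\qquad \Sigma_{21}=\sA_{21}(\Sigma_{11}^*)^{-1},\\
\Sigma_{22}&=(\sA_{22}-\Sigma_{21}\Sigma_{21}^*)^{1/2}.
\end{aligned}
\]
The matrix $\Sigma$ is smooth and invertible on $\cO$. Let $\Pi$ be the projection onto $0<|k|\le2C_2$; for large $N$ its range lies in $E_1$. Let $\tilde\rho$ solve
\begin{equation}\label{controlled}
d\tilde\rho=\Big[\Delta\tilde\rho-\nabla\cdot S\big(\tilde\rho\,b^\psi_t(\tilde\rho)\big)+C_2^2\,\Pi(\mu-\tilde\rho)\1_{\{t<\sigma\}}\Big]dt+\Sigma(\tilde\rho)\,dw,\qquad\tilde\rho_0=S\mu_0,
\end{equation}
up to time $T\wedge\tilde\tau$, where $\tilde\tau$ is the first time at which $\min\tilde\rho\le\lambda_1$. To define $\sigma$, put
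\[
e=\mu-\tilde\rho,\qquad Y=\Gamma e,\qquad R^2=4\sum_{|k|>K}\omega_k\le CK^{d-2s},\qquad \Xi=\|Y\|_0^2+R^2 .
\]
Then $\sigma$ is the first time at which $\Xi=9R^2$. The coefficients of \eqref{controlled} are locally Lipschitz, so we can solve it first with the feedback term, up to $\sigma$, and then without. We have $Y_0=0$. Since $\hat e(0)=0$ and $|\hat e(k)|\le2$,
\begin{equation}\label{eY}
\|e\|_{-s}^2\le\|\nabla Y\|_0^2+R^2\le K^2\|Y\|_0^2+R^2 .
\end{equation}
In particular, $\|e\|_{-s}\le3KR$ up to time $\sigma$.

\smallskip
\emph{Step 3: the coupling fails with exponentially small probability.}
Before $\sigma\wedge\tilde\tau\wedge T$, since $\Gamma S=\Gamma$,
\[
dY=\big[\Delta Y-\Gamma\nabla\cdot f-C_2^2\,\Pi Y\big]dt+\sD\,dw^1 .
\]
Here $f=\mu\,b^\psi_t(\mu)-\tilde\rho\,b^\psi_t(\tilde\rho)$ and $\sD=\sC(\mu)^{1/2}-\sC(\tilde\rho)^{1/2}$. By \eqref{driftlip} and the choice of $\Pi$,
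\begin{align*}
2|\la Y,\Gamma\nabla\cdot f\ra|\le2C_2\|Y\|_0\|e\|_{-s}
&\le\tfrac12\|e\|_{-s}^2+2C_2^2\|Y\|_0^2\\
&\le\tfrac12\|e\|_{-s}^2+2C_2^2\|\Pi Y\|_0^2+\tfrac12\|\nabla Y\|_0^2 .
\end{align*}
The drift of $\Xi$ is thus at most $-\frac32\|\nabla Y\|_0^2+\frac12\|e\|_{-s}^2+\|\sD\|_\HS^2$. Its quadratic variation has rate at most $4\Xi\|\sD\|_\HS^2$.

Take $q=n/(4C_1)\ge1$. By \eqref{noiselip}, $(2q-1)\|\sD\|_\HS^2\le\frac12\|e\|_{-s}^2$. We also use \eqref{eY} and $\|Y\|_0\le\|\nabla Y\|_0$. By It\^o's formula, the drift of $\Xi^q$ is at most
\[
q\,\Xi^{q-1}\Big(-\tfrac32\|\nabla Y\|_0^2+\|e\|_{-s}^2\Big)\le\frac q2\,\Xi^{q-1}(3R^2-\Xi)\le\frac q2(3R^2)^q .
\]
Stopping at $\sigma\wedge\tilde\tau\wedge T$ and taking expectations, we obtain
\begin{equation}\label{fail}
\mP(\sigma\le\tilde\tau\wedge T)\le\frac{R^{2q}+qT(3R^2)^q}{(9R^2)^q}\le(1+qT)\,3^{-q}\le e^{-cn}.
\end{equation}

\smallskip
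\emph{Step 4: removing the feedback.}
Write the feedback term in \eqref{controlled} as $\Sigma(\tilde\rho_t)\gamma_t$, and set $\gamma_t=0$ after $\tilde\tau$. By \eqref{bracket}, $\sA(\tilde\rho)\ge\frac{2\lambda_1}N(-\Delta)S^2$ on $E$. Hence, for $t<\sigma\wedge\tilde\tau$,
\[
\|\gamma_t\|_0^2=C_2^4\big\la\sA(\tilde\rho)^{-1}\Pi e,\Pi e\big\ra\le CN\|\Pi e\|_0^2\le CN\|e\|_{-s}^2\le CNK^2R^2 .
\]
So $\int_0^T\|\gamma_t\|_0^2dt\le v:=CNTK^2R^2$. Since $KR\le CN^{3/10}K^{-s}$ and $T\le N^{1/40}$, we have
\begin{equation}\label{small}
3KR<\e,\qquad v/2+\sqrt{2nv}\le\e .
\end{equation}
Define $\mQ$ by
\[
\frac{d\mQ}{d\mP}=\exp\Big(-\int_0^T\la\gamma_t,dw_t\ra-\frac12\int_0^T\|\gamma_t\|_0^2dt\Big).
\]
Under $\mQ$ the process $w+\int\gamma\,dt$ is a Brownian motion. By uniqueness in law, $\tilde\rho$ stopped at $T\wedge\tilde\tau$ has under $\mQ$ the law of $\rho$ stopped at $T\wedge\tau_1$ under $\mP^\psi$. By \eqref{expineq} and \eqref{small},
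\[
\mP(d\mQ/d\mP<e^{-\e})\le2e^{-n},\qquad \mQ(d\mP/d\mQ<e^{-\e})\le2e^{-n}.
\]
Thus every random variable $X$ with values in $[0,1]$ satisfies
\begin{equation}\label{PQ}
\E_\mP X\le e^\e\,\E_\mQ X+2e^{-n},\qquad \E_\mQ X\le e^\e\,\E_\mP X+2e^{-n}.
\end{equation}

\smallskip
\emph{Step 5: conclusion.}
On the event $\{\tilde\tau>T,\ \sigma>T\}$ we have $d_s(\mu,\tilde\rho)<\e$. By Lemma \ref{lem:pos}, $\mQ(\tilde\tau\le T)\le e^{-cn}$, and \eqref{PQ} gives the same bound for $\mP$, with a smaller $c$. In what follows $c$ decreases from one inequality to the next. Using \eqref{fail}, \eqref{PQ} and $\tau_1\le\tau$,
\[
\E^\psi G(\mu)\le\E_\mP\big[G^{[\e]}(\tilde\rho);\tilde\tau>T\big]+e^{-cn}\le e^\e\,\E^\psi\big[G^{[\e]}(\rho);\tau>T\big]+e^{-cn}.
\]
In the other direction,
\begin{align*}
\E^\psi[G(\rho);\tau>T]&\le\E_\mQ[G(\tilde\rho);\tilde\tau>T]+e^{-cn}\\
&\le e^\e\,\E_\mP[G(\tilde\rho);\tilde\tau>T]+e^{-cn}\le e^\e\,\E^\psi G^{[\e]}(\mu)+e^{-cn}.\qedhere
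\end{align*}
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sqrt}]
Put $\dot A=A_1-A_0$ and $A_t=A_0+t\dot A$. For $t<1$ we have $A_t\ge(1-t)\operatorname{diag}(a_k)>0$. The derivative $X_t$ of $A_t^{1/2}$ solves $A_t^{1/2}X_t+X_tA_t^{1/2}=\dot A$. In an eigenbasis of $A_t$, with eigenvalues $\nu_i$,
\[
\|X_t\|_\HS^2=\sum_{i,j}\frac{|\dot A_{ij}|^2}{(\sqrt{\nu_i}+\sqrt{\nu_j})^2}\le\sum_{i,j}\frac{|\dot A_{ij}|^2}{\nu_i+\nu_j}=\la\dot A,L_{A_t}^{-1}\dot A\ra_\HS,
\]
where $L_AX=AX+XA$. The map $A\mapsto L_A$ preserves order, because $\la X,L_AX\ra_\HS=\operatorname{tr}(X^*AX)+\operatorname{tr}(XAX^*)$. Inversion reverses order. Returning to the original basis, we get
\[
\|X_t\|_\HS^2\le\frac1{1-t}\sum_{k,l}\frac{|\dot A_{kl}|^2}{a_k+a_l}.
\]
Take square roots and integrate, using $\int_0^1(1-t)^{-1/2}dt=2$.
\end{proof}

\section{Proof of Theorems \ref{thm:laplace} and \ref{thm:events}}\label{sec:cor}

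In both proofs we apply Theorem \ref{thm:main} with $p+2$ in place of $p$. Thus $\delta=N^{-p-2}$, and any quantity of order $N\delta$ is at most $N^{-p}$ for large $N$.

\begin{proof}[Proof of Theorem \ref{thm:laplace}]
For a Borel set $A\subset\cC$ and $F=e^{N\Phi}\1_A$, we have $F^\delta\le e^{NM\delta}e^{N\Phi}\1_{A^\delta}$. With $A=\cC$, inequalities \eqref{main1} and \eqref{main2} give $\E[e^{N\Phi(\rho)};\tau>T]=(1+O(N\delta))Z$. For general $A$, divide \eqref{main1} by $Z$. This shows that the first reweighted law of $A$ is at most the second reweighted law of $A^\delta$, plus $O(N\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:events}]
Set
\[
\pi(a)=\mP(H(\mu)\ge a),\qquad \pi'(a)=\mP(H(\rho)\ge a,\ \tau>T).
\]
The function $f=\min\{-N^{-1}\log\pi,\,I_0+1\}$ is non-decreasing, and its Stieltjes measure $df$ has mass at most $I_0+1$. Let $\mathcal E$ be the set of $a$ such that $df([a-t,a+t])>Mt$ for some $t>0$. By the Hardy--Littlewood maximal inequality, $\mathcal E$ has measure at most $C(I_0+1)/M$. We choose $M\ge1$, depending only on $I_0$ and $\varsigma$, so that this is at most $\varsigma$.

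Let $a\notin\mathcal E$ and $\pi(a)\ge e^{-I_0N}$. Then
\begin{equation}\label{goodlevel}
\pi(a-t)\le e^{NMt}\pi(a)\quad(t\ge0),\qquad \pi(a+t)\ge e^{-NMt}\pi(a)\quad(0\le t<1/M).
\end{equation}
Take $\Phi=-2M(a-\delta-H)^+$, which is $2M$-Lipschitz. By \eqref{goodlevel},
\[
Z=\int_0^\infty2NMe^{-2NMt}\,\pi(a-\delta-t)\,dt\le2e^{NM\delta}\pi(a)\le3\pi(a).
\]
Let $|a'-a|\le\delta$. The indicator functions of $\{H\ge a'+\delta\}$ and $\{H\ge a'\}$ are bounded by $e^{N\Phi}$. Applying \eqref{main1} to the first and \eqref{main2} to the second, we get
\[
\pi(a'+\delta)\le(1+\delta)\pi'(a')+3e^{-N^{3/4}}\pi(a),\qquad
\pi'(a')\le(1+\delta)\pi(a'-\delta)+3e^{-N^{3/4}}\pi(a).
\]
With \eqref{goodlevel}, this gives $\pi'(a')=(1+O(N\delta))\pi(a)$ whenever $|a'-a|\le\delta$. The case $a'=a$ is the first claim.

For the second claim, apply \eqref{main1} to the indicator function of $A\cap\{H\ge a\}$. It gives
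\begin{multline*}
\mP(\mu\in A,\ H(\mu)\ge a)\\
\le(1+\delta)\Big[\mP(\rho\in A^\delta,\ H(\rho)\ge a,\ \tau>T)+\pi'(a-\delta)-\pi'(a)\Big]+3e^{-N^{3/4}}\pi(a).
\end{multline*}
Divide by $\pi(a)$, and use $\pi'(a-\delta)-\pi'(a)=O(N\delta)\pi(a)$ together with the first claim.
\end{proof}

\appendix
\section{Lower bound for the solution of the Dean--Kawasaki equation}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:pos}]
We work under $\mP^\psi$ and extend $\psi$ by zero after time $T$. The random field $g_t=b^\psi_t(\rho_t)$ is bounded by a constant $B_1$. Let $c_0$ be as in \eqref{aronson}, and set
\[
a=\min\{\lambda,c_0/2\},\qquad \lambda_1=c_0a/2 .
\]
Let $\tau'\le\tau_1$ be the first time at which $\min\rho\le\lambda_1$ or $\max\rho\ge1/\lambda_1$. Let $\mathcal M$ be the martingale part of $\rho$. For an integer $0\le j\le T$, put
\[
\zeta^j_t=\int_j^t\1_{\{u<\tau'\}}e^{(t-u)\Delta}d\mathcal M_u,\qquad t\in[j,j+1].
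\]

\emph{Step 1: the noise is small.} We claim that, for every fixed $z_0>0$,
\begin{equation}\label{noisesmall}
\mP^\psi\Big(\max_j\sup_{t\in[j,j+1]}\|\zeta^j_t\|_\infty>z_0\Big)\le e^{-cn},
\end{equation}
where $c$ depends on $z_0$. Fix $x\in\T^d$ and $t_*\in(j,j+1]\cap K^{-2}\Z$. The process $t\mapsto(e^{(t_*-t)\Delta}\zeta^j_t)(x)$, for $j\le t\le t_*$, is a martingale. By \eqref{bracket}, its quadratic variation is at most
\[
\frac2{N\lambda_1}\sum_{0<|k|\le2K}\int_0^\infty|k|^2e^{-2|k|^2u}du\le\frac Cn .
\]
Bernstein's inequality for trigonometric polynomials gives two facts on $E$. First, $\|\Delta\varphi\|_\infty\le4dK^2\|\varphi\|_\infty$, so that $e^{-u\Delta}$ has norm at most $e^{4d}$ in $L^\infty$ for $0\le u\le K^{-2}$. Second, $\|\varphi\|_\infty$ is at most twice the maximum of $|\varphi|$ over a fixed grid of $CK^d$ points. So \eqref{noisesmall} follows from \eqref{expineq} and a union bound over $CTK^{d+2}$ pairs $(x,t_*)$.

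\smallskip
\emph{Step 2: comparison with a linear equation.} Suppose that $\tau'>j$ and $a\le\rho_j\le1/a$; this is true for $j=0$. For each realisation, let $m$ solve $\pa_tm=\Delta m-\nabla\cdot(m\,g_t)$ on $[j,j+1]$, with $m_j=\rho_j$. By \eqref{aronson},
\begin{equation}\label{mbounds}
2\lambda_1\le m_t\le\frac1{2\lambda_1},\qquad c_0\le m_{j+1}\le\frac1{c_0}.
\end{equation}
For $t\le(j+1)\wedge\tau'$, the difference $f=\rho-m$ satisfies
\[
f_t=-\int_j^te^{(t-u)\Delta}\nabla\cdot(f_ug_u)\,du+\int_j^t(1-S)e^{(t-u)\Delta}\nabla\cdot(\rho_ug_u)\,du+\zeta^j_t .
\]
In $L^\infty$, the operator $e^{u\Delta}\nabla\cdot$ has norm at most $Cu^{-1/2}$. The operator $S$ is convolution with the periodisation of a rescaled Schwartz function of integral one. Hence
\[
\|(1-S)\varphi\|_\infty\le C\min\{\|\varphi\|_\infty,K^{-1}\|\nabla\varphi\|_\infty\},
\]
and $(1-S)e^{u\Delta}\nabla\cdot$ has norm at most $C\min\{u^{-1/2},K^{-1}u^{-1}\}\le CK^{-1/2}u^{-3/4}$. Gronwall's lemma for weakly singular kernels now gives
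\[
\sup_{j\le t\le(j+1)\wedge\tau'}\|f_t\|_\infty\le C\Big(K^{-1/2}+\sup_{t\in[j,j+1]}\|\zeta^j_t\|_\infty\Big).
\]
Choose $z_0$ small and $N$ large, so that the right side is less than $\lambda_1$ outside the event in \eqref{noisesmall}. By \eqref{mbounds}, we then have $\tau'>j+1$ and
\[
a\le c_0-\lambda_1\le\rho_{j+1}\le\frac1{c_0}+\lambda_1\le\frac1a .
\]
By induction on $j$, we conclude that $\tau_1\ge\tau'>T$ outside the event in \eqref{noisesmall}.
\end{proof}

\end{document}
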